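\documentclass[letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand*{\eps}{\varepsilon}
\newcommand*{\lam}{\lambda}
\newcommand*{\cG}{\mathcal{G}}
\newcommand*{\cP}{\mathcal{P}}
\newcommand*{\ZZ}{\mathbb{Z}}
\newcommand*{\BIS}{\#BIS}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\poly}{poly}

\title{A short proof of the Carlson--Davies--Kolla theorem\\ for the Potts model on small-set expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Carlson, Davies and Kolla gave a deterministic approximation algorithm for the low-temperature ferromagnetic Potts model on bounded-degree small-set expanders. We give a short proof of their theorem that uses no outside result deeper than Cheeger's inequality. We first partition the graph into expanders by splitting and merging parts, with one potential function to guarantee termination. We then show that any partition into few expanders yields an algorithm, whatever the sizes of the parts and the edges between them. The proof needs only a lower bound on the $k$th Laplacian eigenvalue. It dispenses with small-set expansion and with constant degree, and it covers a larger range of temperatures.
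\end{abstract}

\section{Introduction}

The ferromagnetic Potts model weights each $q$-coloring $\omega$ of a graph $G=(V,E)$ according to its number $m_G(\omega)$ of monochromatic edges. At inverse temperature $\beta>0$ the total weight is the \emph{partition function}
\[ Z_G(\beta)=\sum_{\omega:V\to[q]}e^{\beta m_G(\omega)}\,. \]
When $G$ is an expander and $\beta$ is large, nearly all of this weight comes from colorings that are close to constant. Building on work of Helmuth, Perkins and Regts~\cite{HPR}, Jenssen, Keevash and Perkins~\cite{JKP} turned this fact into an approximation algorithm.

The picture changes if $G$ consists of several loosely connected expanders, since each of them may have its own dominant color. Carlson, Davies and Kolla~\cite{CDK} handled such graphs by partitioning $G$ into expanders and expanding around every \emph{pseudo-ground state}, that is, every coloring that is constant on each part. Their method asks a lot of the partition. The parts must be large and must have large minimum degree, and the proof that they are large goes through a bound on their outer conductance.

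We keep their two-step plan but ask only that the parts be few and induce expanders. Such a partition is much easier to find, and it is enough for counting.

\subsection{Connections to \BIS{} and Unique Games}

For $q\ge3$, approximating $Z_G(\beta)$ at low temperature is at least as hard as \BIS, the problem of approximately counting independent sets in bipartite graphs, even when degrees are bounded~\cite{GJ,GSVY}. The program of~\cite{CDK} was to follow the history of Unique Games, where algorithms for expanders were extended to graphs with few small Laplacian eigenvalues and then led to a subexponential-time algorithm~\cite{Kolla,ABS}. For \BIS{} and the Potts model, randomized subexponential-time algorithms have recently been obtained by other means by Liu and Yin~\cite{LY}. Our concern is deterministic polynomial time.

\subsection{Preliminaries}

Throughout, $G=(V,E)$ has $n$ vertices, minimum degree $\delta\ge1$ and maximum degree $\Delta$, and we take $q\ge2$ and $0<\eps<1$. A \emph{relative $\eps$-approximation} of $z>0$ is a number $\hat z$ with $|\log(z/\hat z)|\le\eps$. Logarithms are natural, and operations on real numbers have unit cost.

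For disjoint $A,B\subset V$ let $e(A,B)$ count the edges between $A$ and $B$. Let $\partial(A)$ be the set of edges leaving $A$, and let $\mu(A)=\sum_{v\in A}\deg_G(v)$ be the \emph{volume} of $A$. Volumes are always measured in $G$. An induced subgraph $G[P]$ is an \emph{$\alpha$-expander} if $e(S,P\setminus S)\ge\alpha|S|$ for all $S\subset P$ with $|S|\le|P|/2$. The eigenvalues of the normalized Laplacian of $G$ are $0=\lam_1\le\dots\le\lam_n\le2$. Whenever we divide by $\lam_k$ we assume that $k\le n$ and $\lam_k>0$.

\subsection{Our results}

The main result of~\cite{CDK} is the following. Their Theorem~1 is its special case for regular graphs.

\begin{theorem}[{Carlson, Davies and Kolla~\cite[Theorem 2]{CDK}}]\label{thm:cdk}
There is an absolute constant $C$ with the following property. Let $k\ge2$, and suppose that $|\partial(S)|\ge Ck^6\sqrt{\lam_{k-1}}\,\mu(S)$ for all $S\subset V$ with $\mu(S)\le\Delta\mu(V)/(\delta k)$. If
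\[ \beta\ge Ck^6\cdot\frac{4+2\log(q\Delta)}{\lam_k^2\delta}\,, \]
then a relative $\eps$-approximation of $Z_G(\beta)$ can be computed deterministically in time that is polynomial in $n$, $1/\eps$ and $2^k$ for fixed $q$ and $\Delta$.
\end{theorem}

We prove it in a stronger form.

\begin{theorem}\label{thm:main}
If $k\ge2$ and
\[ \beta\ge1536\,k^4\cdot\frac{\log(22qk\Delta)}{\lam_k^2\delta}\,, \]
then a relative $\eps$-approximation of $Z_G(\beta)$ can be computed deterministically in time $q^{2k}\poly(n,q,1/\eps)$.
\end{theorem}

The degree of the polynomial is an absolute constant. Since $\log(22qk\Delta)\le k^2(4+2\log(q\Delta))$, Theorem~\ref{thm:cdk} follows with $C=1536$, and its expansion hypothesis is not used. Theorem~\ref{thm:main} combines a counting result with a partitioning result.

\begin{theorem}\label{thm:count}
Suppose that we are given $0<\alpha\le\Delta$ and a partition $P_1,\dots,P_\ell$ of $V$ such that every $G[P_i]$ is an $\alpha$-expander. If
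\[ \beta\ge\frac{6\log(22q\ell\Delta)}{\alpha}\,, \]
then a relative $\eps$-approximation of $Z_G(\beta)$ can be computed deterministically in time $q^{2\ell}\poly(n,q,1/\eps)$.
\end{theorem}

\begin{theorem}\label{thm:partition}
Given $k\ge2$ and $0<\theta\le\lam_k/(2k^2)$, we can find in deterministic time $\poly(n)$ a partition of $V$ into fewer than $k$ parts such that, for every part $P$ and every $S\subset P$,
\[ e(S,P\setminus S)\ge\frac{\theta^2}{64}\min\{\mu(S),\mu(P\setminus S)\}\,. \]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\alpha=6\log(22qk\Delta)/\beta$ and $\theta=8\sqrt{\alpha/\delta}$. The hypothesis says that $\alpha\le\delta\lam_k^2/(256k^4)$, so $\alpha\le\Delta$ and $\theta\le\lam_k/(2k^2)$. Take the partition from Theorem~\ref{thm:partition}. If $P$ is a part and $S\subset P$ has $|S|\le|P|/2$, then both $S$ and $P\setminus S$ have volume at least $\delta|S|$. Hence $e(S,P\setminus S)\ge\theta^2\delta|S|/64=\alpha|S|$, and Theorem~\ref{thm:count} applies.
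\end{proof}

\subsection{Technical overview}

To prove Theorem~\ref{thm:partition} we split parts along sparse cuts. Whenever the number of parts reaches $k$, the bound on $\lam_k$ provides two parts with many edges between them, and we merge these. Both moves increase
\[ \sum_{\{P,Q\}}\big(\theta\min\{\mu(P),\mu(Q)\}-e(P,Q)\big)\,, \]
where the sum is over pairs of parts, so the process stops.

For Theorem~\ref{thm:count} we compare a coloring with its nearest pseudo-ground state and look at the connected regions where the two differ. Two things can go wrong. Near an edge that is bichromatic in the pseudo-ground state, recoloring may increase the weight, so these regions cannot be treated as small perturbations.\footnote{The identity for $m_G(\omega)$ used to set up the polymer model in the arXiv version of~\cite{CDK} treats all edges that meet a polymer as monochromatic in the pseudo-ground state, and so does not account for these edges. We do not use it.} Also, the expansions around different pseudo-ground states may overlap.

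One device solves both problems. We mark the endpoints of the bichromatic edges of the pseudo-ground state, together with a few fixed vertices in each part. The pseudo-ground state and the regions that touch a mark form the \emph{skeleton} of the coloring. Skeletons with many bichromatic edges are negligible, and the others can be listed. For a listed skeleton, a vote among the fixed vertices recovers the pseudo-ground state, so no coloring is counted twice. The remaining regions behave exactly as they would on a constant background, and we sum over them with a short recursion.

\subsection{Related work}

The proof in~\cite{CDK} extends the partitioning algorithm of Oveis Gharan and Trevisan~\cite{OT} and uses the higher-order Cheeger inequality~\cite{LOT} and the cluster expansion~\cite{KP}. We need none of these. From~\cite{CDK} we take the overall plan and the pseudo-ground states. Lemma~\ref{lem:peierls} and the polymer model are adapted from~\cite{JKP}, and Lemma~\ref{lem:list} is the standard exploration bound for connected sets. The recursion in Section~\ref{sec:polymer} is the Gruber--Kunz identity~\cite{GK} (see also~\cite{BFP}), truncated in the manner of correlation decay algorithms~\cite{Weitz,LLY}.

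The closest later work is that of Narang~\cite{Narang}, who already removed the assumptions of small-set expansion and bounded degree, for randomized algorithms. That paper counts and samples in time $e^{O(k)}\poly(n,1/\eps)$ when $\lam_k\ge\eta$ and $\beta\ge\beta_0(q,\eta)$. It lists reference colorings by active regression, runs a cluster expansion around each, and corrects for overlaps by rejection sampling. Like us, it defines polymers by a Peierls inequality and uses the symmetry of the colors to discard references with many bichromatic edges. The results are incomparable. The threshold in~\cite{Narang} is independent of $k$, but the algorithm is randomized and the stated threshold lacks the factor $1/\delta$, so it does not give Theorem~\ref{thm:cdk}.

Theorem~\ref{thm:partition} has the same inner conductance $\Omega(\lam_k^2/k^4)$ as the algorithm of~\cite{OT}, which is also a local search driven by Cheeger's inequality. That algorithm controls outer conductance as well, which ours does not; see~\cite{SZZ} for a recent faster decomposition. Simple recursive arguments were known with a loss exponential in $k$~\cite{Tanaka,Vigolo}. Our potential is modeled on modularity~\cite{NG}, with the product of two volumes replaced by their minimum. Links between such objectives and expansion appear in~\cite{VGW,LMS}.

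\subsection{Further questions}

Can a deterministic algorithm reach a threshold for $\beta$ that is independent of $k$, as the randomized algorithm of~\cite{Narang} does? Can $\lam_k^2$ be replaced by $\lam_k$ in Theorem~\ref{thm:main}? The square comes only from Cheeger's inequality: with exact sparsest cuts, Algorithm~\ref{alg} would give $\theta/2$ in place of $\theta^2/64$.

\subsection{Organization}

Section~\ref{sec:count} proves Theorem~\ref{thm:count} and Section~\ref{sec:partition} proves Theorem~\ref{thm:partition}. The two sections are independent.

\section{Approximating the partition function}\label{sec:count}

Assume the hypotheses of Theorem~\ref{thm:count}. We take the colors to be $\ZZ_q=\{0,\dots,q-1\}$, so that colorings can be added and subtracted. Let $b(\omega)$ be the number of edges that are bichromatic under $\omega$, and put
\[ w(\omega)=e^{-\beta b(\omega)}\,,\qquad Z=\sum_\omega w(\omega)\,,\qquad R=22q\ell\Delta\,. \]
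Since $Z_G(\beta)=e^{\beta|E|}Z$, it is enough to approximate $Z$. The assumption on $\beta$ gives
\begin{equation}\label{eq:decay}
w(\omega)\le R^{-3j}\qquad\text{whenever } b(\omega)\ge\alpha j/2\,.
\end{equation}

\subsection{Pseudo-ground states and polymers}

For a coloring $f$ let $\supp f=\{v:f(v)\ne0\}$ and $|f|=|\supp f|$, and let $N[f]$ consist of $\supp f$ and its neighbors. The \emph{pieces} of $f$ are the colorings that agree with $f$ on one connected component of $G[\supp f]$ and are zero elsewhere. We say that $f$ is \emph{rooted in $X$} if each of these components meets $X$.

\begin{lemma}\label{lem:list}
Let $X\subset V$, let $j\ge1$ be an integer, and put $M=\big(eq(\Delta+|X|/j)\big)^j$. At most $M$ colorings $f$ with $|f|\le j$ are rooted in $X$, and they can be listed in time $M\poly(n,j)$.
\end{lemma}

\begin{proof}
Fix an order on $V$ and place $X$ in a queue. Repeatedly remove the first vertex $v$ and record $f(v)$. If $f(v)\ne0$, append those neighbors of $v$ that have never been in the queue. This search reaches all of $\supp f$ and visits at most $L=|X|+\Delta j$ vertices. Padded with zeros, the record is a word in $\ZZ_q^L$ with at most $j$ nonzero letters, and replaying the search recovers $f$ from it. There are at most $q^j\sum_{i\le j}\binom Li\le(eqL/j)^j=M$ such words, and we can try them all.
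\end{proof}

Let $\psi_\omega$ be the pseudo-ground state that gives each part its most frequent color under $\omega$, with ties broken in favor of the least color. Recoloring any set of vertices to agree with $\psi_\omega$ only helps the winning colors, so it does not change $\psi_\omega$.

\begin{lemma}\label{lem:peierls}
If $f=\omega-\psi_\omega$, then both $b(\omega)$ and $b(f)$ are at least $\alpha|f|/2$.
\end{lemma}

\begin{proof}
Within a part $P_i$, every color class $S$ of $\omega$ other than the winner has $|S|\le|P_i|/2$, so it sends at least $\alpha|S|$ edges to $P_i\setminus S$. These edges are bichromatic under $\omega$, and also under $f$ because $\psi_\omega$ is constant on $P_i$. The classes $S$ partition $\supp f$, and each edge is counted at most twice.
\end{proof}

A \emph{polymer} is a coloring $f$ with nonempty connected support and $b(f)\ge\alpha|f|/2$. For $U\subset V$, let $\cG(U)$ be the set of colorings with support in $U$ all of whose pieces are polymers (including the zero coloring), and let
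\[ \Xi(U)=\sum_{g\in\cG(U)}w(g)\,. \]
This sum does not refer to any pseudo-ground state. It is part of the sum defining $Z$, so $\Xi(U)\le Z$.

\subsection{Approximation by light skeletons}

Let $s$ be the least positive integer with $R^s\ge8q^\ell/\eps$. In each part fix a set $Y_i\subset P_i$ of size $\min\{|P_i|,2s+1\}$. For a pseudo-ground state $\psi$, let $X_\psi$ consist of $Y_1\cup\dots\cup Y_\ell$ and the endpoints of the edges that are bichromatic under $\psi$.

A coloring $\sigma$ is a \emph{skeleton} if, with $\psi=\psi_\sigma$, the difference $\sigma-\psi$ is rooted in $X_\psi$. In this case we write
\[ U_\sigma=V\setminus\big(X_\psi\cup N[\sigma-\psi]\big)\,, \]
and we call $\sigma$ \emph{light} if $b(\sigma)\le\alpha s/2$. A \emph{decomposition} of a coloring $\omega$ is an expression $\omega=\sigma+g$ in which $\sigma$ is a skeleton and $g\in\cG(U_\sigma)$.

\begin{lemma}\label{lem:decomp}
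Every coloring $\omega$ has a decomposition, and at most one of its decompositions has a light skeleton. In any decomposition, $w(\omega)=w(\sigma)w(g)$.
\end{lemma}

\begin{proof}
For existence, let $\psi=\psi_\omega$ and write $\omega-\psi=f+g$, where $f$ is the sum of the pieces whose supports meet $X_\psi$ and $g$ is the sum of the others. The coloring $\sigma=\psi+f$ arises from $\omega$ by recoloring vertices to agree with $\psi$, so $\psi_\sigma=\psi$. Thus $\sigma$ is a skeleton, and $\supp g\subset U_\sigma$. In the same way $\psi_{\psi+h}=\psi$ for each piece $h$ of $g$, so $h$ is a polymer by Lemma~\ref{lem:peierls}.

Now take any decomposition $\omega=\sigma+g$ and let $\psi=\psi_\sigma$. If $uv$ is an edge with $u\in\supp g$, then $u\in U_\sigma$, so $\sigma(u)=\psi(u)=\psi(v)=\sigma(v)$. Hence no edge is bichromatic under both $\sigma$ and $g$, which gives $b(\omega)=b(\sigma)+b(g)$.

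Finally, suppose that $\sigma$ is light. We claim that $\psi$ gives $P_i$ the most frequent color of $\omega$ on $Y_i$, with ties broken as before. Note that $\omega=\sigma$ on $Y_i$. If $Y_i=P_i$, the claim is the definition of $\psi_\sigma$. Otherwise $|Y_i|=2s+1$, and the claim holds because $|\sigma-\psi|\le s$ by Lemma~\ref{lem:peierls}. So $\omega$ determines $\psi$. It then determines $g$, which is the sum of the pieces of $\omega-\psi$ whose supports avoid $X_\psi$, and with it $\sigma$.
\end{proof}

\begin{lemma}\label{lem:skeletons}
For each integer $j\ge s$, at most $q^\ell R^j$ skeletons have $b(\sigma)\le\alpha j/2$, and they can be listed in time $q^\ell R^j\poly(n,j)$.
\end{lemma}

\begin{proof}
Let $\sigma$ be such a skeleton and $\psi=\psi_\sigma$. Lemma~\ref{lem:peierls} gives $|\sigma-\psi|\le j$, so $b(\psi)\le b(\sigma)+\Delta j\le2\Delta j$, and therefore
\[ |X_\psi|\le\ell(2s+1)+2b(\psi)\le(3\ell+4\Delta)j\,. \]
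There are at most $q^\ell$ pseudo-ground states that satisfy this bound. For each of them, Lemma~\ref{lem:list} lists at most $\big(eq(3\ell+5\Delta)\big)^j\le R^j$ candidates for $\sigma-\psi$, and we test each candidate.
\end{proof}

Our approximation to $Z$ is
\[ \tilde Z=\sum_{\sigma\text{ light}}w(\sigma)\,\Xi(U_\sigma)\,. \]

\begin{lemma}\label{lem:approx}
We have $(1-\eps/4)Z\le\tilde Z\le Z$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:decomp}, $\tilde Z$ is the total weight of a set of distinct colorings, so $\tilde Z\le Z$. Every other coloring has a decomposition whose skeleton is not light. Such a skeleton satisfies $\alpha j/2<b(\sigma)\le\alpha(j+1)/2$ for some integer $j\ge s$. Using $\Xi(U_\sigma)\le Z$, Lemma~\ref{lem:skeletons} and~\eqref{eq:decay}, we get
\[ Z-\tilde Z\le Z\sum_{\sigma\text{ not light}}w(\sigma)\le Z\sum_{j\ge s}q^\ell R^{j+1}R^{-3j}\le2q^\ell R^{-s}Z\le\frac\eps4Z\,.\qedhere \]
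\end{proof}

\subsection{Computing the polymer partition function}\label{sec:polymer}

For fixed $q$ and $\Delta$ the next step could be quoted from the algorithmic theory of polymer models~\cite{HPR,JKP}. A direct proof is short and works for all degrees.

\begin{lemma}\label{lem:xi}
For any $U\subset V$, a relative $(\eps/2)$-approximation of $\Xi(U)$ can be computed deterministically in time $\poly(n,q,1/\eps)$.
\end{lemma}

\begin{proof}
For $v\in U$ let $r(U,v)=\Xi(U-v)/\Xi(U)\in(0,1]$. Sorting the colorings in $\cG(U)$ by the piece that contains $v$, if there is one, gives
\[ \Xi(U)=\Xi(U-v)+\sum_fw(f)\,\Xi(U\setminus N[f])\,, \]
where $f$ runs over the polymers with $v\in\supp f\subset U$. Deleting the vertices of $N[f]$ from $U-v$ one at a time writes $\Xi(U\setminus N[f])/\Xi(U-v)$ as a product of at most $2\Delta|f|$ ratios $r(U_{f,i},v_{f,i})$. Therefore
\begin{equation}\label{eq:rec}
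r(U,v)=\Big(1+\sum_fw(f)\prod_ir(U_{f,i},v_{f,i})\Big)^{-1}.
\end{equation}
Define $r_0=1$. For $t\ge1$, define $r_t(U,v)$ by the right side of~\eqref{eq:rec}, keeping only the terms with $|f|\le t$ and using $r_{t-|f|}$ in place of $r$.

By Lemma~\ref{lem:list} with $X=\{v\}$, at most $R^j$ terms have $|f|=j$, and by~\eqref{eq:decay} each of them has $w(f)\le R^{-3j}$. In particular, all values of $r$ and $r_t$ lie in $[1/2,1]$. We will also use
\begin{equation}\label{eq:series}
\sum_{j\ge1}2\Delta jR^{-j}=\frac{2\Delta R}{(R-1)^2}\le\frac12\,.
\end{equation}

We show by induction on $t$ that $|r_t-r|\le R^{-t}$, which is clear for $t=0$. In passing from $r$ to $r_t$, a term with $|f|=j$ changes by at most $w(f)\cdot2\Delta jR^{j-t}$. For $j\le t$ this follows from the induction hypothesis, and for $j>t$ it holds because the dropped term is at most $w(f)$. Since $x\mapsto1/(1+x)$ is $1$-Lipschitz on $[0,\infty)$, inequality~\eqref{eq:series} gives
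\[ |r_t(U,v)-r(U,v)|\le\sum_{j\ge1}R^j\cdot R^{-3j}\cdot2\Delta jR^{j-t}\le R^{-t}\,. \]

As $\Xi(\emptyset)=1$, the number $1/\Xi(U)$ is a product of at most $n$ values of $r$. Replacing each by $r_t$ changes the logarithm of the product by at most $2nR^{-t}$. This is at most $\eps/2$ if $t$ is the least integer with $R^t\ge4n/\eps$.

It remains to bound the time. The number $T_t$ of calls made in evaluating $r_t$ satisfies $T_0=1$ and $T_t\le1+\sum_{j=1}^tR^j\cdot2\Delta j\,T_{t-j}$, so $T_t\le R^{2t}$ by induction and~\eqref{eq:series}. Each call spends time $R^t\poly(n,t)$ listing polymers and combining values. Finally, $R^t\le4Rn/\eps$ and $R\le22qn^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:count}}

List the light skeletons using Lemma~\ref{lem:skeletons} with $j=s$. There are at most $q^\ell R^s\le8Rq^{2\ell}/\eps$ of them. Approximate each $\Xi(U_\sigma)$ using Lemma~\ref{lem:xi}, multiply by $w(\sigma)$, and add. This takes time $q^{2\ell}\poly(n,q,1/\eps)$ and gives a relative $(\eps/2)$-approximation of $\tilde Z$. Since $1-\eps/4\ge e^{-\eps/2}$, Lemma~\ref{lem:approx} shows that the result is a relative $\eps$-approximation of $Z$. We output it multiplied by $e^{\beta|E|}$.\qed

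\section{Spectral partitioning by splitting and merging}\label{sec:partition}

A \emph{split} of $P\subset V$ is a partition of $P$ into nonempty sets $A$ and $B$. Its \emph{conductance} is
\[ \varphi(A,B)=\frac{e(A,B)}{\min\{\mu(A),\mu(B)\}}\,. \]
We use the algorithmic form of Cheeger's inequality.

\begin{theorem}[\cite{AM,Alon,SJ}]\label{thm:cheeger}
There is a deterministic polynomial-time algorithm \textsc{Sweep} which, given $P\subset V$ with $|P|\ge2$, returns a split of $P$ of conductance at most $4\sqrt{\varphi^*}$, where $\varphi^*$ is the least conductance of a split of $P$.
\end{theorem}

This is the usual sweep over a second eigenvector, applied to $G[P]$ with loops added so that each vertex keeps its degree from $G$. An exact eigenvector gives $2\sqrt{\varphi^*}$, and the constant $4$ leaves room for an approximate one.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\State $\cP\gets\{V\}$
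\Loop
\If{$|\cP|=k$}
\State choose distinct $P,Q\in\cP$ with $e(P,Q)\ge\theta k\,\mu(P)$ and replace them by $P\cup Q$ \Comment{merge}
\ElsIf{\textsc{Sweep} finds a split $A,B$ of some $P\in\cP$ with $\varphi(A,B)\le\theta/2$}
\State replace $P$ by $A$ and $B$ \Comment{split}
\Else
\State \textbf{return} $\cP$
\EndIf
\EndLoop
\end{algorithmic}
\caption{Partitioning $G$ into fewer than $k$ expanders, given $0<\theta\le\lam_k/(2k^2)$.\label{alg}}
\end{algorithm}

Algorithm~\ref{alg} never has more than $k$ parts. We check that its merge step is always possible, which is a standard test-function argument, and that it stops quickly.

\begin{claim}\label{claim:merge}
Any partition of $V$ into $k$ nonempty parts has distinct parts $P$ and $Q$ with $e(P,Q)\ge\theta k\,\mu(P)$.
\end{claim}

\begin{proof}
The functions that are constant on each part form a space of dimension $k$. By the Courant--Fischer theorem, one such function $x\ne0$, with value $a_P$ on the part $P$, satisfies
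\[ \lam_k\sum_Pa_P^2\,\mu(P)\le\sum_{uv\in E}(x_u-x_v)^2\le2\sum_Pa_P^2\,|\partial(P)|\,. \]
So some part has $|\partial(P)|\ge\lam_k\mu(P)/2\ge\theta k^2\mu(P)$. One of the other parts receives at least a $1/k$ fraction of these edges.
\end{proof}

\begin{claim}\label{claim:stop}
The algorithm stops after at most $2k\mu(V)$ splits and merges.
\end{claim}

\begin{proof}
Consider the potential
\[ F(\cP)=\theta\sum_{\{P,Q\}}\min\{\mu(P),\mu(Q)\}-\sum_{\{P,Q\}}e(P,Q)\,, \]
where both sums are over unordered pairs of distinct parts. It starts at $0$ and never exceeds $\theta k\mu(V)$, so it suffices to show that each move increases it by at least $\theta/2$.

Suppose that $P$ is split into $A$ and $B$, and let $a=\min\{\mu(A),\mu(B)\}\ge1$. The second sum grows by $e(A,B)\le\theta a/2$. The first sum grows by at least $a$, since the new pair $\{A,B\}$ contributes $a$ and for every other part $Q$ we have
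\[ \min\{\mu(A),\mu(Q)\}+\min\{\mu(B),\mu(Q)\}\ge\min\{\mu(P),\mu(Q)\}\,. \]
Hence $F$ grows by at least $\theta a/2$.

Suppose instead that $P$ is merged into $Q$. The second sum drops by $e(P,Q)\ge\theta k\mu(P)$. The first sum loses the $k-1$ terms that involve $P$, each at most $\mu(P)$, and none of its other terms decreases. Hence $F$ grows by at least $\theta k\mu(P)-\theta(k-1)\mu(P)\ge\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
By Claims~\ref{claim:merge} and~\ref{claim:stop}, the algorithm runs in polynomial time and returns fewer than $k$ parts. Parts with one vertex satisfy the conclusion trivially. On every other part, \textsc{Sweep} returned a split of conductance greater than $\theta/2$. Theorem~\ref{thm:cheeger} then gives $4\sqrt{\varphi^*}>\theta/2$, so every split of that part has conductance greater than $\theta^2/64$.
\end{proof}

\end{document}
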